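\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand\e\varepsilon
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\de\partial
\newcommand\n\nabla
\newcommand\weakto\rightharpoonup
\newcommand\J{\mathcal J}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cS{\mathcal S}
\newcommand\mm{\mathfrak m}
\newcommand\HH{\overline H^1(\Sigma)}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\dv{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Existence for a double mean field equation]{A short proof of existence for a double mean field equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

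\begin{abstract}
We give a short, self--contained proof of the existence theorem of Battaglia and L\'opez--Soriano for a mean field equation with exponential Neumann condition on a compact surface. It covers their whole range of parameters, on simply and multiply connected surfaces.

We first prove compactness, by one argument for all signs of the parameters and for both interior and boundary points. A Moser--Trudinger inequality follows in a few lines. Solutions are then obtained from the Brouwer degree of an explicit moment map, with no use of the topology of barycenter spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected Riemannian surface with nonempty smooth boundary and outward unit normal $\nu$. Given $\rho,\rho'\in\R$, we look for solutions to
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
-\Delta u+\dfrac{2(\rho+\rho')}{|\Sigma|}=2\rho\dfrac{Ke^u}{\int_\Sigma Ke^u}&\text{in }\Sigma,\\[12pt]
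\de_\nu u=2\rho'\dfrac{he^{u/2}}{\int_{\de\Sigma}he^{u/2}}&\text{on }\de\Sigma,
\end{array}\right.
\end{equation}
under the standing assumption
\begin{equation}\label{h}
K\in C^\infty(\Sigma),\qquad h\in C^\infty(\de\Sigma),\qquad K>0,\quad h>0.\tag{H}
\end{equation}

The problem originates in the search for a conformal metric with prescribed Gaussian curvature in $\Sigma$ and prescribed geodesic curvature on $\de\Sigma$; see \cite{cherrier,cr,lsmr}. In the form \eqref{eq} it was introduced by Battaglia and L\'opez--Soriano \cite{bls}. Up to additive constants, its solutions are the critical points of
\[
\J(u)=\J_{\rho,\rho'}(u):=\frac12\int_\Sigma|\n u|^2-2\rho\log\int_\Sigma Ke^u-4\rho'\log\int_{\de\Sigma}he^{u/2}
\]
on the space $\HH$ of $H^1$ functions with zero mean. The first existence result of \cite{bls} concerns minimizers.

\begin{theorem}[\cite{bls}, Theorem 1.1]\label{min}
Under \eqref{h}, if $\rho<4\pi$ and $\rho+\rho'<2\pi$, then $\J$ attains its infimum, and so \eqref{eq} has a solution.
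\end{theorem}

To state their main result, let $\N=\{1,2,\dots\}$ and define the critical set
\[
\Gamma:=\{(\rho,\rho'):\ \rho\in4\pi\N\ \text{ or }\ \rho+\rho'\in2\pi\N\}.
\]
Let $N,M$ be the least nonnegative integers such that
\[
\rho<4\pi(N+1),\qquad\qquad\rho+\rho'<2\pi(M+1).
\]

\begin{theorem}[\cite{bls}, Theorem 1.2]\label{main}
Under \eqref{h}, let $(\rho,\rho')\notin\Gamma$ and $(N,M)\ne(0,0)$. If $\Sigma$ is not simply connected, or if $N<M$, then \eqref{eq} has a solution.
\end{theorem}

The proof in \cite{bls} follows the scheme of Djadli and Malchiodi \cite{dm}. Its analytic part draws on the quantization arguments of \cite{bwz,lsmr} and on the sharp interior and boundary Moser--Trudinger inequalities. A covering lemma then places the low sublevels of $\J$ near a stratified space of barycenters, which has to be a neighborhood retract. The conclusion comes from the homology of barycenter spaces and from Lucia's deformation lemma \cite{lucia}.

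Recently Battaglia, Caristo, Hu and Wang \cite{bchw} recovered the multiply connected case, for planar domains and constant $K,h$, by computing the Leray--Schauder degree. They rely on the compactness theorem of \cite{bls} and on the degree formula for the homogeneous Neumann problem. That degree vanishes on simply connected domains when $\rho>4\pi$, so it cannot give all of Theorem \ref{main}. For results on the critical line $\rho+\rho'=2\pi$ see \cite{lllz}.

\medskip

Here we prove Theorems \ref{min} and \ref{main} without quoting any blow--up theorem, sharp inequality or deformation lemma. Let us describe the simplifications and their sources.

\emph{Compactness.} After reflection, the boundary term becomes a measure on a line, and interior and boundary points can be treated together. The Brezis--Merle estimate \cite{bm} and the Poho\v zaev identity, in the symmetrized form used by Ohtsuka and Suzuki \cite{os}, show that every local mass is $0$ or $8\pi$. When $\rho\rho'<0$, cancellation could a priori produce a blow--up point of mass $0$. We exclude this by a single rescaling, at the radius which minimizes a circular mean. Circular means are a familiar tool in this subject, see for instance \cite{lwz}.

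\emph{Inequalities.} As in \cite{jw,bls}, the Moser--Trudinger inequality is deduced from compactness, but it suffices to minimize $\J$ on large balls. We localize it by the truncation of Chen and Li \cite{cl}. Since only weak limits of $e^u/\int_\Sigma e^u$ will matter, no covering lemma is needed.

\emph{Topology.} We do not project $e^u/\int_\Sigma e^u$ onto barycenters. We integrate one fixed function $g:\Sigma\to\mathbb C^k$ against it and show that the result is nonzero on low sublevels. The idea of using trigonometric moments in a min--max scheme is due to Bartolucci and Malchiodi \cite{bama}, who studied singular Liouville equations. Our $g$ combines it with the retraction onto curves of \cite{bdm,bjmr} and with the interpolation towards a fixed Dirac mass of \cite[Proposition 4.10]{bls}. The deformation is a variant of those in \cite{struwe,lucia}, given by one explicit vector field.

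\medskip

Section 2 proves compactness. Section 3 proves Theorem \ref{min} and describes the low sublevels, and Section 4 proves Theorem \ref{main}. The borderline cases of the inequality in \cite[Theorem 3.1]{bls} play no role in existence and are not treated.

\medskip

\noindent{\bf Notations and standard facts.}
The norm of $\HH$ is $\|u\|=\|\n u\|_{L^2}$, and $\J^L:=\{\J\le L\}$. We write $B_r(p)$ for open balls, $\fint$ for averages and $|\lambda|$ for the total variation of a measure $\lambda$. Besides isothermal coordinates, elliptic regularity and the Brouwer degree, we use two classical facts.

First, for $1\le q<\infty$, the map $u\mapsto e^u$ is smooth from $H^1(\Sigma)$ to $L^q(\Sigma)$ and to $L^q(\de\Sigma)$, and it turns weak convergence into strong convergence \cite{tru,cherrier}. Hence $\J$ is smooth, weakly lower semicontinuous and bounded on bounded sets, and its critical points are smooth. Moreover $\n\J_{\rho,\rho'}=\mathrm{Id}-\rho T-\rho'T'$, where $T,T'$ are compact maps independent of the parameters. In particular,
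\begin{equation}\label{scale}
\n\J_{\rho,\rho'}(u)+su=(1+s)\n\J_{\frac\rho{1+s},\frac{\rho'}{1+s}}(u)\qquad\text{for }s\ge0.
\end{equation}

Second, Green's representation formula gives, for smooth $u\in\HH$,
\begin{equation}\label{l1}
\|u\|_{L^1(\Sigma)}+\|u\|_{L^1(\de\Sigma)}\le C\left(\|\Delta u\|_{L^1(\Sigma)}+\|\de_\nu u\|_{L^1(\de\Sigma)}\right).
\end{equation}

\section{A blow--up analysis by reflection}

The goal of this section is the following compactness result.

\begin{theorem}\label{compact}
Let $u_n\in\HH$ solve \eqref{eq} with parameters $(\rho_n,\rho_n')\to(\rho,\rho')\notin\Gamma$. Then a subsequence converges in $\HH$ to a solution with parameters $(\rho,\rho')$.
\end{theorem}

We first study a local problem. Let $D\subset\R^2$ be an open disk, let $L_n$ be straight lines, which may miss $D$, and let $\ell_n$ be the length measure on $L_n\cap D$. Consider Lipschitz functions $v_n,a_n$ on $D$ and $b_n$ on $L_n\cap D$ such that
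\begin{equation}\label{loc}
-\Delta v_n=\lambda_n:=a_ne^{v_n}\,dx+b_ne^{v_n/2}\,d\ell_n\qquad\text{in }\mathcal D'(D),
\end{equation}
\begin{equation}\label{bounds}
\|v_n\|_{L^1(D)}+|\lambda_n|(D)\le C,\qquad|a_n|,|b_n|\le C,\qquad|\n a_n|\le C|a_n|,\qquad|\n b_n|\le C|b_n|.
\end{equation}
The coefficients $a_n,b_n$ may have either sign. Passing to a subsequence, we assume that $\lambda_n\weakto\lambda$ and $|\lambda_n|\weakto\tau$ as measures in $D$. We can write
\begin{equation}\label{rep}
v_n(x)=\frac1{2\pi}\int_D\log\frac1{|x-y|}\,d\lambda_n(y)+w_n(x),
\end{equation}
where $w_n$ is harmonic and bounded in $L^1(D)$, hence in $C^1_{\rm loc}(D)$. The \emph{singular set} $\cS$ consists of the points having no neighborhood on which the sequence $|v_n|$ is uniformly bounded.

We begin with the minimal mass estimate of \cite{bm}.

\begin{lemma}\label{minmass}
If $p\in\cS$, then $\tau(\{p\})\ge1$. In particular, $\cS$ is finite.
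\end{lemma}

\begin{proof}
If $\tau(\{p\})<1$, then $|\lambda_n|(B_{3r}(p))\le1$ for some small $r$ and all large $n$. By \eqref{rep} and Jensen's inequality,
\[
e^{2v_n(x)}\le C+C\int_{B_{3r}(p)}|x-y|^{-1/\pi}\,d|\lambda_n|(y)\qquad\text{for }x\in B_{2r}(p).
\]
Since $1/\pi<1$, it follows that $e^{v_n}$ and $e^{v_n/2}$ are bounded in $L^2(B_{2r}(p),dx+d\ell_n)$. Then \eqref{rep} and the Cauchy--Schwarz inequality bound $|v_n|$ on $B_r(p)$.
\end{proof}

In the next two proofs, $o(1)$ denotes a quantity such that $\lim_{r\to0}\limsup_{n\to\infty}|o(1)|=0$.

\begin{lemma}\label{poho}
For every $p\in D$, the mass $\sigma:=\lambda(\{p\})$ is either $0$ or $8\pi$.
\end{lemma}

\begin{proof}
Up to a subsequence, either there are $p_n\in L_n$ with $p_n\to p$, or $L_n$ stays away from $p$, in which case we set $p_n=p$. Write $B_r=B_r(p_n)$. Since $\tau(\{0<|x-p|\le2\sqrt r\})\to0$ as $r\to0$,
\begin{equation}\label{annulus}
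|\lambda_n|(B_{\sqrt r}\setminus B_r)=o(1),\qquad\qquad\lambda_n(B_r)=\sigma+o(1).
\end{equation}
Let $X(x)=\eta(|x-p_n|/r)(x-p_n)$, where $\eta$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. For small $r$ this field is tangent to $L_n$, and $|X|\le Cr$, $|\n X|\le C$. Integrating by parts in $D$ and along $L_n$, and using \eqref{bounds} and \eqref{annulus}, we get
\[
-\int X\cdot\n v_n\,d\lambda_n=\int\dv(a_nX)e^{v_n}\,dx+2\int\dv_{L_n}(b_nX)e^{v_n/2}\,d\ell_n=2\sigma+o(1),
\]
because $\dv X=2\dv_{L_n}X=2$ in $B_r$. On the other hand, inserting \eqref{rep} and symmetrizing in $x,y$,
\[
-\int X\cdot\n v_n\,d\lambda_n=\frac1{4\pi}\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,d\lambda_n(x)\,d\lambda_n(y)+O(r).
\]
To justify this, fix $n$, replace $|x-y|$ by $\sqrt{|x-y|^2+\e}$ in \eqref{rep} and let $\e\to0$. The potentials converge uniformly, which is enough on the left--hand side, as the derivative can be moved onto $X$ and the Lipschitz densities of $\lambda_n$.

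The kernel in the double integral is bounded. It equals $1$ on $B_r\times B_r$, and it is $O(\sqrt r)$ if $x$ or $y$ lies outside $B_{\sqrt r}$. By \eqref{annulus} the double integral is $\sigma^2+o(1)$. Hence $\sigma^2=8\pi\sigma$.
\end{proof}

We now exclude the value $0$ at singular points.

\begin{proposition}\label{quant}
If $p\in\cS$, then $\lambda(\{p\})=8\pi$ and $\int_De^{v_n}\,dx\to\infty$. If moreover $p\in L_n$ for all $n$, then $\int_De^{v_n/2}\,d\ell_n\to\infty$.
\end{proposition}

\begin{proof}
Let $\sigma=\lambda(\{p\})$ and let $x_n\to p$. By scaling, the mean of $\log|\cdot-y|$ over the disk $B_r(x_n)$, over its boundary, or over one of its diameters is $\log(r+|y-x_n|)+O(1)$. As $r\to0$, the function $\log(r+|y-p|)/\log r$ converges boundedly on $D$ to the indicator function of $\{p\}$. So \eqref{rep} gives, for each of these three means,
\begin{equation}\label{means}
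\fint v_n=\left(\frac\sigma{2\pi}+o(1)\right)\log\frac1r.
\end{equation}
If $\sigma=8\pi$, take $x_n=p$. Jensen's inequality bounds the two integrals in the statement from below by $r^{-2+o(1)}$ and $r^{-1+o(1)}$ respectively, so they diverge. By Lemma \ref{poho}, it remains to show that $\sigma=0$ is impossible.

Assume $\sigma=0$. Choose $\overline{B_{2\delta}(p)}\subset D$ containing no other point of $\cS$, and let $x_n$ maximize $v_n$ on this closed disk. Since $\tau(\{p\})>0$, we have $r_n:=e^{-v_n(x_n)/2}\to0$, and therefore $x_n\to p$. Set
\begin{equation}\label{ode}
f_n(r):=\fint_{\de B_r(x_n)}v_n+2\log r,\qquad\text{so that}\qquad rf_n'(r)=2-\frac{\lambda_n(B_r(x_n))}{2\pi}.
\end{equation}
For $r\le r_n$ we have $|\lambda_n|(B_r(x_n))\le Cr/r_n$. Integrating, the mean of $v_n$ on $\de B_{r_n}(x_n)$ is at least $v_n(x_n)-C$, that is, $f_n(r_n)\ge-C$. Also $f_n(\delta)\ge-C$, whereas $f_n(r)=(2+o(1))\log r$ by \eqref{means}. Thus, if $s_n$ minimizes $f_n$ on $[r_n,\delta]$, then $f_n(s_n)\to-\infty$. As $|rf_n'|\le C$, this forces $r_n/s_n\to0$ and $s_n\to0$.

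Consider on $B_2(0)$ the functions
\[
\widetilde v_n(x):=v_n(x_n+s_nx)+2\log s_n-f_n(s_n).
\]
They solve an equation of the form \eqref{loc}, with coefficients $e^{f_n(s_n)}a_n(x_n+s_nx)$ and $e^{f_n(s_n)/2}b_n(x_n+s_nx)$, which tend uniformly to $0$. They also satisfy \eqref{bounds}, where only the $L^1$ bound needs checking. Formula \eqref{rep} gives $\int_{B_{2s_n}(x_n)}|\n v_n|\le Cs_n$, that is, $\int_{B_2(0)}|\n\widetilde v_n|\le C$. Since $\widetilde v_n$ has zero mean on $\de B_1(0)$, the Poincar\'e inequality applies.

By Lemmas \ref{minmass} and \ref{poho}, a subsequence of $-\Delta\widetilde v_n$ converges to a measure $\widetilde\lambda$ which is a finite, possibly empty, sum of Dirac masses of weight $8\pi$. By the minimality of $s_n$, \eqref{ode} and dominated convergence,
\[
0\le\lim_{n\to\infty}\big(f_n(ts_n)-f_n(s_n)\big)=\int_1^t\left(2-\frac{\widetilde\lambda(B_r(0))}{2\pi}\right)\frac{dr}r\qquad\text{for }0<t<2.
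\]
If $\widetilde\lambda(B_1(0))=0$, the integral is negative for $t<1$. Otherwise $\widetilde\lambda(B_1(0))\ge8\pi$, and it is negative for $t>1$. Both cases are contradictory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
By \eqref{l1}, $u_n$ is bounded in $L^1(\Sigma)$ and in $L^1(\de\Sigma)$. By Jensen's inequality, $I_n:=\int_\Sigma Ke^{u_n}$ and $I_n':=\int_{\de\Sigma}he^{u_n/2}$ are bounded away from $0$.

Cover $\Sigma$ by finitely many isothermal charts, each a disk $D$ or half of a disk $D$ with its diameter on $\de\Sigma$. Write the metric as $e^{2\omega}|dx|^2$, with $\omega$ smooth on the closure of the chart. In a half--disk, extend $u_n,K,\omega$ evenly to $D$. Take $\psi\in C^1(\overline D)$ with $-\Delta\psi=e^{2\omega}$, and let $c_n=2(\rho_n+\rho_n')/|\Sigma|$. Then $v_n:=u_n+c_n\psi$ satisfies \eqref{loc} and \eqref{bounds} with
\[
a_n=\frac{2\rho_n}{I_n}Ke^{2\omega-c_n\psi},\qquad\qquad b_n=\frac{4\rho_n'}{I_n'}he^{\omega-c_n\psi/2}.
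\]
Here $\ell_n$ is the length measure on the diameter, or $\ell_n=0$ in an interior chart. Hence, along a subsequence, $u_n$ is locally uniformly bounded outside a finite singular set $\cS\subset\Sigma$.

Suppose $\cS\ne\emptyset$. The right--hand sides of \eqref{eq} are measures of total mass $2\rho_n$ and $2\rho_n'$. By Proposition \ref{quant}, their sum concentrates a mass $8\pi$ at each interior point of $\cS$, and a mass $4\pi$ at each boundary point of $\cS$, since reflection doubles masses. Moreover $I_n\to\infty$, so the first measure tends to $0$ away from $\cS$. If $\cS\cap\de\Sigma=\emptyset$, we obtain $2\rho\in8\pi\N$. Otherwise $I_n'\to\infty$ as well, the second measure also tends to $0$ away from $\cS$, and $2(\rho+\rho')\in4\pi\N$. Both conclusions contradict $(\rho,\rho')\notin\Gamma$.

Therefore $u_n$ is uniformly bounded. Testing \eqref{eq} with $u_n$ bounds $\|u_n\|$, and then $u_n=\rho_nT(u_n)+\rho_n'T'(u_n)$ has a subsequence converging to a solution.
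\end{proof}

\section{A Moser--Trudinger type inequality}

Minimizers are a direct consequence of compactness.

\begin{proof}[Proof of Theorem \ref{min}]
The segment $\{t(\rho,\rho'):0\le t\le1\}$ misses $\Gamma$. By Theorem \ref{compact}, all solutions in $\HH$ with parameters on this segment satisfy $\|u\|\le R_0$ for some $R_0$. For $R>R_0$, let $u$ minimize $\J$ on $\{\|u\|\le R\}$. Then $\n\J(u)+su=0$ for some $s\ge0$, so $\|u\|\le R_0$ by \eqref{scale}. As $R$ is arbitrary, the minimum of $\J$ on $\{\|u\|\le R_0\}$ is global.
\end{proof}

For $u\in H^1(\Sigma)$ set
\[
\cA(u):=\log\fint_\Sigma e^u,\qquad\qquad\cB(u):=2\log\fint_{\de\Sigma}e^{u/2}.
\]
By \eqref{h}, we have uniformly on $\HH$
\begin{equation}\label{jab}
2\J(u)=\|u\|^2-4\rho\cA(u)-4\rho'\cB(u)+O(1).
\end{equation}
Thus Theorem \ref{min} yields, for any $a<4\pi$ and $a+b<2\pi$,
\begin{equation}\label{mt}
4a\cA(u)+4b\cB(u)\le\int_\Sigma|\n u|^2+4(a+b)\fint_\Sigma u+C_{a,b}\qquad\forall u\in H^1(\Sigma).
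\end{equation}

By localizing \eqref{mt} we obtain the following counterpart of \cite[Lemma 4.9]{bls}, valid for all $\rho,\rho'$.

\begin{proposition}\label{conc}
Suppose that $\J(u_n)\to-\infty$ and $e^{u_n}/\int_\Sigma e^{u_n}\weakto\mu$. Then $\supp\mu$ consists of $j$ interior points and $l$ boundary points, where
\begin{equation}\label{jl}
j+l\le N\qquad\text{or}\qquad2j+l\le M.
\end{equation}
\end{proposition}

\begin{proof}
We have $E_n:=\|u_n\|^2\to\infty$. By \eqref{mt} with $(a,b)=(\pm1,0)$ and $(0,\pm1)$, we may assume that $\cA(u_n)/E_n\to\alpha$ and $\cB(u_n)/E_n\to\beta$, with $\alpha,\beta$ finite. Taking $(a,b)=(0,-t)$ and $(-t,t)$, with $t$ arbitrarily large, gives $\beta\ge0$ and $\alpha-\beta\ge0$. By \eqref{jab},
\begin{equation}\label{lower}
1\le4\rho(\alpha-\beta)+4(\rho+\rho')\beta,
\end{equation}
so $\beta$ and $\alpha-\beta$ are not both zero.

Pick any $j$ interior points and $l$ boundary points of $\supp\mu$. For each of them take a cut--off function $0\le\eta\le1$ equal to $1$ near that point. We require the supports to be disjoint, and to miss $\de\Sigma$ in the case of interior points. Let
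\[
z_n:=\eta\,\big(u_n-E_n^{3/4}\big)^+.
\]
Since $(u-t)^+\le u^2/t$ for $t>0$, the $L^2$ norm of $(u_n-E_n^{3/4})^+$ is at most $E_n^{-3/4}\|u_n\|_{L^4}^2\le CE_n^{1/4}$. Hence
\[
\int_\Sigma|\n z_n|^2\le\int_\Sigma\eta^2|\n u_n|^2+o(E_n),\qquad\qquad\fint_\Sigma z_n=o(E_n).
\]
The set $\{\eta=1\}$ carries at least a fixed fraction of $\int_\Sigma e^{u_n}$, so $\cA(z_n)\ge\alpha E_n+o(E_n)$. From $e^{z_n/2}\le1+e^{u_n/2}$ and $\beta\ge0$ we get $\cB(z_n)\le\beta E_n+o(E_n)$, while for an interior point $\cB(z_n)=0$.

Apply \eqref{mt} to each $z_n$ with $(a,b)=t(4\pi,-2\pi)$, $0<t<1$. Sum over the points, divide by $E_n$, and let $n\to\infty$ and then $t\to1$. This gives $16\pi(j+l)\alpha-8\pi l\beta\le1$, that is,
\[
16\pi(j+l)(\alpha-\beta)+8\pi(2j+l)\beta\le1.
\]
Comparing with \eqref{lower}, either $4\pi(j+l)\le\rho$ or $2\pi(2j+l)\le\rho+\rho'$. So every finite subset of $\supp\mu$ satisfies \eqref{jl}. In particular $\supp\mu$ is finite, and the claim follows.
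\end{proof}

\section{Existence of solutions in the noncoercive case}

Throughout this section the assumptions of Theorem \ref{main} are in force, and $k:=\max\{N,M\}\ge1$. The theorem will follow from a linking property and a deformation.

\begin{proposition}\label{link}
There exist $L>0$, a compact convex neighborhood $P$ of $0$ in $\mathbb C^k$ and continuous maps
\[
\Phi:\de P\to\J^{-L},\qquad\qquad\Psi:\HH\to\mathbb C^k,
\]
such that $\Psi$ has no zeros in $\J^{-L}$ and $|\Psi(\Phi(y))-y|<|y|$ for all $y\in\de P$.
\end{proposition}

\begin{lemma}\label{flow}
If \eqref{eq} has no solution, there is a continuous flow $\Theta_t$ on $\HH$ such that, for every $u$, the function $t\mapsto\J(\Theta_t(u))$ decreases to $-\infty$.
\end{lemma}

\begin{proof}
By Theorem \ref{compact} and \eqref{scale}, there is $\delta>0$ such that $V_s(u):=\n\J(u)+su$ never vanishes for $0\le s\le\delta$. Since $\n\J-\mathrm{Id}$ is compact, on any bounded set $\|V_s\|$ lies between two positive constants, uniformly in $s\in[0,\delta]$. Define
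\[
W:=\frac{V_0}{\|V_0\|}+\frac{V_\delta}{\|V_\delta\|}.
\]
At each point $W=\left(\|V_0\|^{-1}+\|V_\delta\|^{-1}\right)V_s$ for some $s\in[0,\delta]$, so $\|W\|$ is bounded away from $0$ on bounded sets. The field $-W$ is smooth and bounded, hence it generates a global flow $\Theta_t$. As
\[
\langle V_s,W\rangle=\tfrac12\|V_s\|\,\|W\|^2\qquad\text{for }s=0\text{ and }s=\delta,
\]
both $\J$ and $\J+\frac\delta2\|\cdot\|^2$ decrease along the flow. If $\J$ were bounded from below on a forward trajectory, that trajectory would therefore be bounded. Then $\J$ would decrease along it at a rate bounded away from $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose there is no solution. Extend $\Phi$ to $P$ by $\Phi(sy)=s\Phi(y)$ for $y\in\de P$ and $0\le s\le1$, and consider
\[
F_t:=\Psi\circ\Theta_t\circ\Phi:P\to\mathbb C^k,\qquad t\ge0.
\]
By Proposition \ref{link}, no $F_t$ vanishes on $\de P$, and $F_0$ has Brouwer degree $1$ with respect to $0$. Hence every $F_t$ has a zero. However, the open sets $\{y\in P:\J(\Theta_t(\Phi(y)))<-L\}$ increase with $t$ and cover $P$, so one of them equals $P$. The corresponding $F_t$ has no zeros.
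\end{proof}

It remains to construct $P$, $\Psi$ and $\Phi$. For $z$ in the unit circle $\mathbb S^1\subset\mathbb C$ let
\[
\mm(z):=(z,z^2,\dots,z^k)\in\mathbb C^k.
\]
We call $\int\mm\,d\xi$ the \emph{moment} of a probability measure $\xi$ on $\mathbb S^1$. Let $P$ be the set of all moments, which is compact and convex. The following lemma goes back to Carath\'eodory \cite{cara}.

\begin{lemma}\label{moments}
\begin{enumerate}
\item A probability measure supported in at most $k$ points has nonzero moment.
\item Each $y\in\de P$ is the moment of a unique probability measure $\xi_y$. This measure is supported in at most $k$ points, and $y\mapsto\xi_y$ is weakly continuous.
\item The origin is an interior point of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Vandermonde determinant, the values of $\mm$ at $k$ distinct points are linearly independent. This gives (1).

For $y\in\de P$, take a nonconstant real affine function $Q$ with $Q\ge0$ on $P$ and $Q(y)=0$. Then $Q\circ\mm$ is a nonzero, nonnegative trigonometric polynomial of degree at most $k$. Its zeros are multiple, so there are at most $k$ of them. Any probability measure with moment $y$ is supported in these zeros, and its weights are determined by linear independence. Continuity follows from uniqueness and weak compactness.

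Finally, $0$ is the moment of the uniform measure, and $0\notin\de P$ by (1) and (2).
\end{proof}

To transfer $\mm$ to the surface, we choose a loop $\gamma:\mathbb S^1\to\Sigma$, a continuous function $\chi:\Sigma\to[0,1]$ with $\chi\circ\gamma=1$, and a continuous map $f:\supp\chi\to\mathbb S^1$ with $f\circ\gamma=\mathrm{Id}$, as follows.
\begin{itemize}
\item If $N\ge M$, then $\Sigma$ is not simply connected, so it retracts onto a nontrivial bouquet of circles in its interior, and hence onto one of these circles. Let $\gamma$ parametrize that circle, let $f$ be the retraction followed by $\gamma^{-1}$, and let $\chi\equiv1$.
\item If $N<M$, let $\gamma$ parametrize a component of $\de\Sigma$. Let $\chi$ be supported in a collar of this component and vanish on the other components, and let $f$ be the collar projection followed by $\gamma^{-1}$.
\end{itemize}
In both cases we define
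\[
g:=\chi\,(\mm\circ f)+(1-\chi)\,\mm(1),\qquad\qquad\Psi(u):=\frac{\int_\Sigma ge^u}{\int_\Sigma e^u}.
\]
Both maps are continuous, and $g\circ\gamma=\mm$.

\begin{lemma}\label{psi}
If $L$ is large, then $\Psi$ has no zeros in $\J^{-L}$.
\end{lemma}

\begin{proof}
Otherwise there is a probability measure $\mu$ as in Proposition \ref{conc} with $\int g\,d\mu=0$. This integral is the moment of the probability measure
\[
\xi:=f_*(\chi\mu)+\left(\int(1-\chi)\,d\mu\right)\delta_1.
\]
By Lemma \ref{moments}(1), it suffices to show that $\xi$ is supported in at most $k$ points. By \eqref{jl} we have $j+l\le k$, and the claim is clear if $j+l<k$. It is also clear if $\chi$ takes only the values $0$ and $1$ on $\supp\mu$, as happens when $N\ge M$. In the remaining case $j+l=M>N$, so \eqref{jl} forces $j=0$. Then $\supp\mu\subset\de\Sigma$, where again $\chi\in\{0,1\}$.
\end{proof}

The map $\Phi$ is given by test functions of the type used in \cite{dm}. For $\e>0$ and $y\in\de P$, with $\xi_y=\sum_{i=1}^kt_i\delta_{z_i}$, set
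\[
d_i:=\dist(\cdot,\gamma(z_i)),\qquad\phi:=\log\sum_{i=1}^k\frac{t_i}{(\e+d_i)^4},\qquad\Phi_\e(y):=\phi-\fint_\Sigma\phi.
\]
The map $q\mapsto\dist(\cdot,q)$ is continuous into $C^0(\Sigma)$. It is also continuous into $H^1(\Sigma)$, because the gradients have length $1$ almost everywhere. So $\Phi_\e$ is continuous, by Lemma \ref{moments}(2).

\begin{lemma}\label{test}
As $\e\to0$, we have $\Psi(\Phi_\e(y))\to y$ and $\J(\Phi_\e(y))\to-\infty$, uniformly in $y\in\de P$.
\end{lemma}

\begin{proof}
Let $\theta=2\pi$ if $N\ge M$ and $\theta=\pi$ if $N<M$, and write $\Lambda=\log\frac1\e$. As $r\to0$, we have $|B_r(q)|\sim\theta r^2/2$ uniformly for $q\in\gamma(\mathbb S^1)$. Hence, uniformly in $z_i$,
\[
\frac{\e^2}{(\e+d_i)^4}\weakto\frac\theta6\,\delta_{\gamma(z_i)},\qquad\qquad\int_\Sigma\frac1{(\e+d_i)^2}=(\theta+o(1))\Lambda.
\]
The first relation gives $\cA(\phi)=2\Lambda+O(1)$ and $\Psi(\Phi_\e(y))=\sum_it_i\,g(\gamma(z_i))+o(1)=y+o(1)$. The second, together with $|\n\phi|\le4\max_i(\e+d_i)^{-1}$, gives
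\[
\int_\Sigma|\n\phi|^2\le(16k\theta+o(1))\Lambda.
\]
Since $-C\le\phi\le4\sum_i|\log d_i|$, we have $\fint_\Sigma\phi=O(1)$, and also $\cB(\phi)=O(1)$ if $N\ge M$. If $N<M$, integrating
\[
\sum_it_i(\e+d_i)^{-2}\le e^{\phi/2}\le\sum_i(\e+d_i)^{-2}
\]
over $\de\Sigma$ gives $\cB(\phi)=2\Lambda+O(1)$. By \eqref{jab},
\[
\J(\Phi_\e(y))\le\begin{cases}4\big(4\pi N-\rho+o(1)\big)\Lambda&\text{if }N\ge M,\\[3pt]4\big(2\pi M-\rho-\rho'+o(1)\big)\Lambda&\text{if }N<M.\end{cases}
\]
As $k\ge1$ and $(\rho,\rho')\notin\Gamma$, we have $\rho>4\pi N$ in the first case and $\rho+\rho'>2\pi M$ in the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{link}]
By Lemma \ref{moments}(3), $P$ is a neighborhood of $0$. Take $L$ from Lemma \ref{psi}. By Lemma \ref{test}, $\Phi=\Phi_\e$ has the required properties when $\e$ is small.
\end{proof}

\end{document}
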